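\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,stmaryrd,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sR}{\mathsf R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}[1]{\llbracket #1\rrbracket}
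\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Three balls for stationary $2$-valued graphs]{A three-ball inequality and the singular set of $2$-valued stationary Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no center manifold and no multivalued linear theory, of the theorem of Hirsch and Spolaor that an $m$-dimensional stationary $2$-valued Lipschitz graph is regular outside a set of dimension at most $m-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Allard's theorem \cite{All}, a stationary integral varifold is smooth near any point where a tangent cone is a plane of multiplicity one. The theorem says nothing about planes of higher multiplicity, where different sheets might touch to infinite order. Hirsch and Spolaor \cite{HS} overcame this difficulty for $2$-valued Lipschitz graphs by adapting the whole of Almgren's program \cite{Alm}. The purpose of this note is to give a direct proof of their result.

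We write $\mathcal A_2(\R^n)$ for the space of unordered pairs of points of $\R^n$, and $\bG_f$ for the graph, counted with multiplicity, of a Lipschitz map $f\colon\Omega\subset\R^m\to\mathcal A_2(\R^n)$; see \cite{DS,DS2}.

\begin{definition}
A point of $\Omega$ is \emph{regular} if near it $f=\pt{f_1}+\pt{f_2}$, with $f_1,f_2$ analytic and either nowhere equal (\emph{multiplicity $1$}) or identical (\emph{multiplicity $2$}). The remaining points form the set $\Sing(f)$.
\end{definition}

\begin{theorem}[Dimension of the singular set, {\cite{HS}}]\label{thm:main}
Let $\Omega\subset\R^m$ be open, and suppose that the graph of the Lipschitz map $f\colon\Omega\to\mathcal A_2(\R^n)$ is a stationary varifold. Then $\dim\Sing(f)\le m-1$. In each connected component $\Omega'$ of $\Omega$ all regular points have the same multiplicity, and if this is $2$ then $\dim(\Sing(f)\cap\Omega')\le m-4$.
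\end{theorem}

The original proof uses a strong Lipschitz approximation, a sequence of center manifolds, a regularity theory for multivalued gradient Young measures and a capacity argument.

Two other routes have appeared since, and both prove more. Krummel, Minter and Wickramasekera \cite{KMW} bound the dimension of the branch set by $m-2$. They rely on the $\eps$-regularity theorem of Becker-Kahn, Minter and Wickramasekera \cite{BKMW}, on the planar frequency function, and still on a center manifold and on Young measures. A preprint of OpenAI \cite{OA2} gives the bound $m-1$ for all stationary integral varifolds. It relies on the signed excess theorem of \cite{OA1}, on reference surfaces glued from local minimal graphs along successive intervals of scales, and on a linearized theory for measures. No result of these papers, or of \cite{HS}, is used here.

For $C^{1,\alpha}$ graphs, Simon and Wickramasekera \cite{SW} avoid the center manifold by proving unique continuation for the difference of the two sheets. We follow this point of view, but do not improve the regularity of $f$ first.

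\subsection{Strategy and relation to earlier work}
The issue is the size of the set $K$ where the two values of $f$ agree. We measure their separation by a function $H(p,r)$ of the center and of the radius, defined in terms of $f$ alone. The proof has three steps.
\begin{enumerate}
\item Outside a set of dimension at most $m-1$, the graph converges to a plane at a power rate at the points of $K$. This follows from the monotonicity formula by counting cubes.
\item Where the graph is flat, $H$ satisfies an almost sharp three-ball inequality. If it did not, a barrier would touch $\log H$ from above at some radius. The barrier controls the growth of $H$ beyond that radius, so that the average of $f$ is approximated there, with superlinear error, by a \emph{single} smooth minimal graph. The usual frequency computation over this graph, on a very short interval of radii, contradicts the touching.
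\item By (1) and (2), the doubling ratio of $H$ has a finite limit at almost every point of $K$. If $K$ were too large, one blow-up of a scalar measure would give a contradiction.
\end{enumerate}
The main simplification is the barrier in (2), together with the fact that $H$ does not depend on a reference surface. Nothing has to be glued, and reference surfaces at different scales are never compared.

Several ingredients are borrowed. Lemma \ref{lem:density} and Theorem \ref{thm:high} are due to Hirsch and Spolaor (the latter for $A=0$), and we reprove them along the lines of \cite{HS}. The use of monotonicity in \eqref{eq:radial} goes back to Hardt and Simon \cite{HaS}, and the counting in (1) is in the spirit of quantitative stratification \cite{CN}. Comparing a varifold with minimal graphs, improved by an elliptic correction of the average, is an idea of Brena, De Lellis and Franceschini \cite{BDF}, developed in \cite{OA1,OA2}. The frequency is Almgren's, with the vector field of Garofalo and Lin \cite{GL} and the polynomial weights of Kukavica \cite{Kuk}. Such weights, first variations over a curved reference surface and a measure-valued blow-up of the height also appear in \cite{OA2}.

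\subsection{About the hypotheses}
\begin{remark}
As in \cite{HS}, the number $2$ matters because $f$ splits locally into single-valued maps away from $K$. This is what gives higher integrability. The Lipschitz constant is arbitrary, so we never rotate coordinates: the graph need not be a graph over its tangent planes.
\end{remark}

\subsection{Plan of the note}
Sections \ref{s:excess}, \ref{s:three} and \ref{s:blowup} carry out steps (1), (2) and (3). Appendix \ref{app} states the classical results that we quote. Apart from those we use only standard measure theory and linear elliptic theory.

\subsection{Notation}
We fix $f$ as in Theorem \ref{thm:main} and an upper bound $L\ge1$ for its Lipschitz constant and for $|Df|$. We put $\Lambda:=2(1+L)$. Constants $c,C>0$ depend only on $m,n,L$. Balls in $\R^m$ and $\R^{m+n}$ are denoted by $B_r(x)$ and $\bB_r(p)$. Local statements are made for balls that lie, or project, compactly inside $\Omega$. We set
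\[
h:=\tfrac12(f_1+f_2),\qquad v:=|f_1-f_2|,\qquad K:=\{v=0\},\qquad \hat x:=(x,h(x)).
\]
For $y\in K$, the graph over $B_{2r}(y)$ is contained in $\bB_{\Lambda r}(\hat y)$. For single-valued $g$ we write $|f-g|^2:=\sum_l|f_l-g|^2=\frac12v^2+2|h-g|^2$ and $|Df-Dg|^2:=\sum_l|Df_l-Dg|^2$.

The varifold of $\bG_f$ is $V$, with weight $\|V\|$ and density $\Theta$. At $z=(x,f_l(x))$, we let $T$ be the orthogonal projection onto the tangent plane, $\vec T$ the orientation of that plane, and $T^\perp:=1-T$. Stationarity means that $\int\tr(T\,DX)\,d\|V\|=0$ for all $X\in C^1_c(\Omega\times\R^n,\R^{m+n})$. Since $f$ is Lipschitz, $\|V\|$ is comparable to $dx$ on each sheet, and
\begin{equation}\label{eq:vertical}
|T^\perp(0,\xi)|\ge c|\xi|\qquad\text{for all }\xi\in\R^n.
\end{equation}

\section{Excess estimates at collapsed points}\label{s:excess}

In this section we derive two consequences of the monotonicity formula.

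\begin{theorem}[Higher integrability]\label{thm:high}
There is $q=q(m,n,L)\in(2,3]$ such that, for every matrix $A\in\R^{n\times m}$ and every ball $B_{2r}(x)\Subset\Omega$,
\[
\fint_{B_r(x)}|Df-A|^q\le C\Big(\fint_{B_{2r}(x)}|Df-A|^2\Big)^{q/2}.
\]
\end{theorem}

\begin{theorem}[Decay at almost every point]\label{thm:decay}
Let $s>m-1$. For $\Ha^s$-a.e.\ $y\in K$ there are $\alpha,C_y>0$ and a matrix $A$ with $|A|\le L$ such that, for all small $r$,
\[
\sup_{x\in B_r(y)}|f(x)-h(y)-A(x-y)|\le C_y\,r^{1+\alpha}.
\]
\end{theorem}

\subsection{Preliminaries}
The \emph{spine} of a cone is the subspace of translations that leave it invariant.

\begin{lemma}[Density]\label{lem:density}
Let $y\in K$. Every tangent cone to $V$ at $\hat y$ is the graph of a $1$-homogeneous Lipschitz $2$-valued map. Moreover $\Theta(\hat y)\ge2$, with equality if some tangent cone has a spine of dimension at least $m-1$.
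\end{lemma}

\begin{proof}
Along a subsequence, the rescalings of $f$ converge locally uniformly to a map $\tilde f$, and their graphs converge to a stationary integral cone $\bC$ supported in the graph of $\tilde f$. Let $J_0(T)\ge c$ be the Jacobian on $T$ of the projection onto $\R^m$. The area formula $\int\varphi\,J_0\,d\|V\|=\int\sum_l\varphi(x,f_l)\,dx$ passes to the limit and identifies the multiplicities, so $\bC=\bG_{\tilde f}$. If the spine has dimension at least $m-1$, such a graph consists of four half-planes, counted with multiplicity, and has density $2$.

Suppose now that some stationary cone $\bC=\bG_{\tilde f}$ has density less than $2$, and choose one whose spine $\Sigma$ has maximal dimension. Then $\dim\Sigma\le m-2$. The two sheets meet only on $\Sigma$: at any other meeting point a tangent cone would have a larger spine and no larger density.

If $\dim\Sigma\le m-3$, the complement in $\R^m$ of the projection of $\Sigma$ is simply connected. Hence $\bC$ is the sum of two single-valued Lipschitz graphs. Each is stationary away from $\Sigma$, hence everywhere by a cut-off, and so has density at least $1$ at the origin. This is a contradiction.

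If $\dim\Sigma=m-2$, then $\bC=\Sigma\times\bC_0$, and the link of $\bC_0$ is a stationary union of disjoint embedded closed Lipschitz curves in a sphere. These are great circles, so $\bC$ is a sum of planes. There are at least two of them because $\tilde f$ takes two distinct values, again a contradiction.
\end{proof}

For $x\in\Omega$ and $y\in K$ we define
\begin{align*}
E(x,r)&:=\min_A\fint_{B_r(x)}|Df-A|^2,\qquad\qquad W(y,r):=\frac{\|V\|(\bB_r(\hat y))}{\omega_mr^m}-2,\\
\kappa(y,r)&:=r^{-1}\min_{|A|\le L}\ \sup_{x\in B_r(y)}|f(x)-h(y)-A(x-y)|,\\
\cR(y,r)&:=r^{-m-2}\int_{B_{2r}(y)}\sum_l|f_l(x)-h(y)-Df_l(x)(x-y)|^2\,dx.
\end{align*}
The minimum in $E$ is attained at the mean of $Dh$. By \eqref{eq:mono} and Lemma \ref{lem:density}, $W$ is nonnegative and nondecreasing in $r$. We shall use the elementary bound
\begin{equation}\label{eq:interp}
\sup_{B_1}|u|^{m+2}\le C\int_{B_1}u^2\qquad\text{if $u\colon B_1\to\R$ is $C$-Lipschitz and vanishes somewhere.}
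\end{equation}

\begin{lemma}[Comparison of excesses]\label{lem:excess}
For $y\in K$ and $0<\tau\le1$,
\begin{gather}
\kappa(y,r)^{m+2}\le CE(y,r),\qquad W(y,r)\le CE(y,2r),\label{eq:WE}\\
\cR(y,r)\le C\big(W(y,\Lambda r)-(1-\tau^{m+2})W(y,\tau\Lambda r)\big)\le CW(y,\Lambda r).\label{eq:radial}
\end{gather}
Moreover, for every ball $B_r(x)$ there is a unit vector $\mathbf n\in\R^m$ such that
\begin{equation}\label{eq:slab}
E(x,r)\,|\mathbf n\cdot(y-y')|^2\le Cr^2\big(\cR(y,r)+\cR(y',r)\big)\qquad\text{for all }y,y'\in K\cap B_r(x).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:WE} and \eqref{eq:radial} assume $\hat y=0$ and $r=1$. Let $A$ be optimal for $E(0,1)$, and let $\bar u$ be the mean of $u:=|f-Ax|$ on $B_1$. Poincar\'e's inequality and \eqref{eq:interp} give $\sup|u-\bar u|^{m+2}\le CE(0,1)$. As $u(0)=0$, this proves the first inequality.

For the second, let $A$ be optimal for $E(0,2)$. Since $W\le C$, we may assume $E(0,2)$ so small that $|f-Ax|\le\frac12$ on $B_2$. Apply \eqref{eq:degree} with $g=Ax$, $U=B_2$ and $\varphi$ increasing to the characteristic function of $M\cap\bB_1$. The Jacobian there satisfies $1-J=\frac12|\vec T-\vec M|^2\le C|Df_l-A|^2$, and therefore $\|V\|(\bB_1)\le2\omega_m+CE(0,2)$.

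Next, $T^\perp z=T^\perp(0,f_l-Df_l\,x)$, so $\cR(0,1)\le C\int_{\bB_\Lambda}|T^\perp z|^2\,d\|V\|$ by \eqref{eq:vertical}. By \eqref{eq:mono} and $\Theta(0)\ge2$, the ball $\bB_{\tau\Lambda}$ contributes at most $C\tau^{m+2}W(0,\tau\Lambda)$ to this integral. The remaining annulus contributes at most $C(W(0,\Lambda)-W(0,\tau\Lambda))$. This is \eqref{eq:radial}.

Finally, with $A$ optimal for $E(x,r)$, the quadratic form
\[
\mathcal Q(\xi):=\fint_{B_r(x)}\sum_l|(Df_l-A)\xi|^2=\min_{b\in\R^n}\fint_{B_r(x)}\sum_l|Df_l\,\xi-b|^2
\]
has trace $E(x,r)$. So $\mathcal Q(\xi)\ge\frac1mE(x,r)(\mathbf n\cdot\xi)^2$ for a top eigenvector $\mathbf n$. For $\xi=y-y'$ and $b=h(y)-h(y')$, the vector $Df_l\,\xi-b$ is the difference of the vectors appearing in $\cR(y,r)$ and $\cR(y',r)$. This gives \eqref{eq:slab}.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
If $g\in C^2(U,\R^n)$ has minimal graph over an open set $U\subset\Omega$, and $0\le\varphi\in C^1_c(U)$, then
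\[
\int\varphi\,|Df-Dg|^2\le C\int\big(|D\varphi|+\varphi|D^2g|\big)\,|f-g|\,|Df-Dg|.
\]
\end{lemma}

\begin{proof}
Let $u^i(x,x'):=x'_i-g^i(x)$ for $(x,x')\in U\times\R^n$, and test stationarity with $\varphi(x)\sum_iu^i\nabla u^i$:
\[
\sum_i\int\Big(\varphi|T\nabla u^i|^2+u^i\langle T\nabla u^i,\nabla\varphi\rangle+\varphi u^i\tr(TD^2u^i)\Big)\,d\|V\|=0.
\]
Here $\sum_i|T\nabla u^i|^2$ is comparable to $|Df_l-Dg|^2$. The map $G(A):=(1+A^tA)^{-1}$ is Lipschitz, and minimality says that $G(Dg):D^2g^i=0$. Hence
\[
|\tr(TD^2u^i)|=|(G(Dg)-G(Df_l)):D^2g^i|\le C|D^2g|\,|Df_l-Dg|.\qedhere
\]
\end{proof}

\subsection{Higher integrability: proof of Theorem \ref{thm:high}}
Put $\phi:=|Df-A|$ and $R:=2+4\Lambda$, and suppose after rescaling that $B_R\Subset\Omega$. We define $u_l:=f_l-Ax-b_l$ on $B_2$, with constants $b_l$ chosen as follows, and $u:=(|u_1|^2+|u_2|^2)^{1/2}$.

\emph{Case 1: $K\cap B_2=\emptyset$.} Then $f$ splits on $B_2$ into two maps with disjoint, hence stationary, graphs. We choose $b_l$ so that $u_l$ has mean zero, and Poincar\'e's inequality gives
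\begin{equation}\label{eq:poinc}
\|u\|_{L^2(B_2)}\le C\|\phi\|_{L^2(B_R)}.
\end{equation}

\emph{Case 2: there is $y\in K\cap B_2$.} We take $b_1=b_2=h(y)-Ay$. Then $\int_{B_2}u^2\le C\cR(y,2)+C\int_{B_2}\phi^2$, and $\cR(y,2)\le CE(y,4\Lambda)$ by Lemma \ref{lem:excess}. So \eqref{eq:poinc} holds again.

Apply Lemma \ref{lem:cacc} with $g=Ax+b_l$, to each sheet separately in Case 1. Let $t<2$ be the conjugate exponent of $2+\frac2m$. Since $|Du|\le\phi$, Sobolev's inequality and \eqref{eq:poinc} yield
\[
\int_{B_1}\phi^2\le C\int_{B_2}u\phi\le C\|u\|_{L^{2+2/m}(B_2)}\|\phi\|_{L^t(B_2)}\le C\|\phi\|_{L^2(B_R)}\|\phi\|_{L^t(B_R)}.
\]
Cover a given ball $B_r(x)$ by $C$ balls of radius $r/R$ centered in it, scale this estimate to each of them, and use Young's inequality. We obtain \eqref{eq:gehring}, and Gehring's lemma concludes the proof.\qed

\subsection{Decay: proof of Theorem \ref{thm:decay}}
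\emph{Step 1: decay of $W$.} Let $\tau\le1/(4\Lambda)$ be the reciprocal of a large integer. Starting from a small cube in $\Omega$, divide each cube repeatedly into $\tau^{-m}$ equal children. For a cube $Q$ with center $x_Q$ and diameter $r_Q$, let
\[
W_Q:=\sup_{y\in K\cap Q}W(y,\Lambda r_Q)\qquad(W_Q:=0\text{ if }K\cap Q=\emptyset).
\]
Then $W_{Q'}\le W_Q$ for every child $Q'$. Call $y\in K\cap Q$ \emph{slow} if $W(y,\tau\Lambda r_Q)>(1-\tau^{m+2})W_Q$. For such a point, \eqref{eq:radial} and \eqref{eq:WE} give
\[
\cR(y,r_Q)\le C\tau^{m+2}W_Q,\qquad 0<W_Q\le2W(y,r_Q/4)\le CE(x_Q,r_Q).
\]
By \eqref{eq:slab}, the slow points lie in a slab of width $C\tau r_Q$, and hence in at most $C\tau^{1-m}$ children. The other children satisfy $W_{Q'}\le(1-\tau^{m+2})W_Q$. Choosing first $\tau$ small and then an exponent $\ell$ large, we get
\[
\sum_{Q'}r_{Q'}^sW_{Q'}^\ell\le\big(C\tau^{s+1-m}+\tau^{s-m}(1-\tau^{m+2})^\ell\big)\,r_Q^sW_Q^\ell\le\tfrac14\,r_Q^sW_Q^\ell.
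\]
So the cubes of generation $j$ with $W_Q^\ell>2^{-j}$ satisfy $\sum r_Q^s=O(2^{-j})$, and $\Ha^s$-a.e.\ $y\in K$ lies in only finitely many such cubes. At these points $W(y,r)\le C_yr^{2\alpha}$ for some $\alpha>0$.

\emph{Step 2: convergence to a plane.} By stratification and Lemma \ref{lem:density}, at $\Ha^s$-a.e.\ such $y$ one tangent cone is the graph of $2\pt{Ax}$, with $|A|\le L$. Assume $\hat y=0$ and let $u_r(x):=r^{-1}|f(rx)-rAx|$. Then $u_r\to0$ along a sequence of radii, and
\[
\|r\partial_ru_r\|_{L^2(B_1)}^2\le\cR(0,r)\le C_yr^{2\alpha}.
\]
Integrating in $r$ gives $\|u_r\|_{L^2(B_1)}\le C_yr^\alpha$. The claim follows from \eqref{eq:interp}, with a smaller $\alpha$.\qed

\section{The three-ball inequality}\label{s:three}

Writing $x$ for the projection of $z$ onto $\R^m$, we define
\[
\mu:=|T^\perp(z-\hat x)|^2\,\|V\|,\qquad H(p,r):=\int\big(r^2-|z-p|^2\big)_+^2\,d\mu(z),\qquad N(y,r):=\log\frac{H(\hat y,er)}{H(\hat y,r)},
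\]
where $e=\exp(1)$. By \eqref{eq:vertical}, $cv^2\|V\|\le\mu\le v^2\|V\|$. In particular, for $y\in K$, we have $\hat y\notin\spt\mu$ exactly when $y$ is interior to $K$. The main result of this section is the following.

\begin{theorem}[Three-ball inequality]\label{thm:three}
There are $\kappa_0,\beta>0$, depending on $m,n,L$, with the following property. If $y\in K$, $\kappa(y,6r)\le\kappa_0$ and $H(\hat y,r)>0$, then $H(\hat y,r/e)>0$ and
\[
N(y,r/e)\le\big(1+C\kappa(y,6r)^\beta\big)\,N(y,r).
\]
\end{theorem}

For the rest of the section we normalize $\hat y=0$ and $r=1$, and put $\kappa:=6\kappa(0,6)$. Thus
\[
|f-Ax|\le\kappa\quad\text{on }B_6,\qquad|A|\le L,
\]
and $\kappa>0$ is as small as we wish. We write $H(r):=H(0,r)$, a nondecreasing $C^1$ function with $H(5)\le C\kappa^2\le\kappa$. Where $H>0$ we put $I(r):=rH'(r)/H(r)\ge4$. The large exponent $k=k(m,n,L)$ below is fixed in \eqref{eq:k}.

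\begin{definition}[Good radii]
A radius $r_0\in[1/e,e]$ is \emph{good} if $\delta:=H(r_0)^{1/k}>0$ and
\[
H(r)^{1/k}\le\delta+6(r-r_0)\qquad\text{for all }r\in[r_0,5].
\]
\end{definition}

\begin{proposition}[Frequency at a good radius]\label{prop:freq}
If $r_0$ is good, then
\[
I(r)\ge(1-C\kappa^{1/k}\delta)\,I(r_0)\qquad\text{for all }r\in[r_0,r_0+3\delta].
\]
\end{proposition}

\subsection{Approximation by a minimal graph}
For $r\le5$ let
\[
U_r:=\{x\in B_6:\min_l|(x,f_l(x))|<r\}\subset B_r.
\]
The distance from $U_{r-d}$ to the complement of $U_r$ is at least $d/\Lambda$. Nothing else about the shape of these sets is needed, since all equations will be solved on $B_6$.

Let $F$ be the area integrand, $\cM(g):=\Div DF(Dg)$ the minimal surface operator, and $\cL_g\xi:=\Div(D^2F(Dg)D\xi)$ its linearization. We write $\|\cdot\|$ for the norm of $C^{3,1/2}(\overline B_6)$. For $g=Ax$, the operator $\cL_g$ is the Laplacian up to linear changes of coordinates. Hence there is $c_0>0$ such that, uniformly for $\|g-Ax\|\le c_0$, the operator $-\cL_g$ is coercive on $W^{1,2}_0(B_6)$, satisfies interior Schauder estimates, and is an isomorphism from the $C^{3,1/2}$ maps vanishing on $\partial B_6$ onto $C^{1,1/2}$. Given $g$, we put
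\[
\Phi:=|f-g|+|Df-Dg|\le C.
\]

\begin{lemma}[Improving a minimal graph]\label{lem:improve}
There are $a\ge m+4$ and $\gamma\in(0,1)$ with the following property. Let $0<d<r\le5$ with $d\le1$. Suppose that $\|g-Ax\|\le c_0$, that $\cM(g)=0$ in $U_r$, and that $\cE:=\int_{U_r}|f-g|^2\le cd^a$. Then
\begin{equation}\label{eq:super}
\sup_{U_{r-d}}|f-g|\le C\cE^\gamma,\qquad\int_{U_{r-d}}\Phi^2\le Cd^{-2}\cE,\qquad\int_{U_{r-d}}\Phi^4\le Cd^{-4}\cE^{1+\gamma}.
\end{equation}
Moreover there is $g'$ with $\cM(g')=0$ in $U_{r-d}$ and
\begin{equation}\label{eq:improve}
\|g'-g\|^2\le Cd^{-a}\cE,\qquad\int_{U_{r-d}}|h-g'|^2\le Cd^{-a}\cE^{1+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Proof of \eqref{eq:super}.} Let $\gamma:=(q-2)/(m+2)$, with $q$ from Theorem \ref{thm:high}. If $|f-g|=t$ at a point of $U_{r-d}$, the Lipschitz bound gives $t^2\min\{t,d\}^m\le C\cE$. So $t^{m+2}\le C\cE$, which proves the first estimate. The second follows from Lemma \ref{lem:cacc}, with $\varphi$ the square of a cut-off, which gives
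\[
\eps:=\int\phi\le Cd^{-2}\cE,\qquad\text{where }\phi:=|Df-Dg|^2\,\mathbf 1_{U_{r-d/2}}.
\]
For a.e.\ $x\in U_{r-d}$ with $\phi(x)>0$, there is a largest $\rho>0$ such that $\int_{B_\rho(x)}\phi\ge\rho^{m+2}$. Since $\rho^{m+2}\le\eps\le Ccd^{m+2}$, we have $B_{10\rho}(x)\subset U_{r-d/2}$ for small $c$. On this ball $|Dg-Dg(x)|\le C\rho$, and $\fint\phi\le C\rho^2$ by maximality. Theorem \ref{thm:high} with the matrix $Dg(x)$ now gives
\[
\int_{B_{5\rho}(x)}|Df-Dg|^q\le C\rho^{m+q}\le C\eps^\gamma\int_{B_\rho(x)}\phi.
\]
By Vitali's covering lemma, $\int_{U_{r-d}}|Df-Dg|^q\le C\eps^{1+\gamma}$. The third estimate follows, because $\Phi^4\le C|Df-Dg|^q+C\cE^{2\gamma}|f-g|^2$ on $U_{r-d}$.

\emph{Proof of \eqref{eq:improve}.} Vertical variations give $\Div\sum_lDF(Df_l)=0$. Expanding $DF$ at $Dg$, we find
\[
\cL_g(h-g)=\Div R\quad\text{in }U_r,\qquad|R|\le C\Phi^2.
\]
Let $\zeta\in W^{1,2}_0(B_6)$ solve $\cL_g\zeta=\Div(R\,\mathbf 1_{U_{r-d/2}})$. By \eqref{eq:super} with $d/2$ in place of $d$,
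\[
\int|\zeta|^2\le C\min\{d^{-2}\cE,\ d^{-4}\cE^{1+\gamma}\}.
\]
The map $h-g-\zeta$ is annihilated by $\cL_g$ in $U_{r-d/2}$. Let $\xi$ be its product with a standard cut-off that equals $1$ on $U_{r-d}$ and is supported in $U_{r-3d/4}$. Interior estimates give $\|\xi\|^2\le Cd^{-a/2}\cE$ for a suitable $a=a(m)$. If $c$ is small, the inverse function theorem provides $g'$ with
\[
\cM(g')=\cM(g)+\cL_g\xi\quad\text{in }B_6,\qquad\|g'-g-\xi\|\le C\|\xi\|^2.
\]
On $U_{r-d}$ we have $\cM(g')=0$ and $h-g'=\zeta-(g'-g-\xi)$, which proves \eqref{eq:improve}.
\end{proof}

We now fix $k$ so that
\begin{equation}\label{eq:k}
\gamma(k-2)\ge2a+10.
\end{equation}
Note that $\delta\le\kappa^{1/k}$ is small at any good radius.

\begin{lemma}[Minimal approximation]\label{lem:approx}
Let $r_0$ be good and $U:=U_{r_0+5\delta}$. There is $g$ with $\|g-Ax\|\le C\sqrt\kappa$ and $\cM(g)=0$ in $U$, such that
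\begin{equation}\label{eq:approx}
\sup_U|f-g|\le C\delta^4,\qquad\int_U|f-g|^2\le C\delta^{k-2},\qquad\int_U\big(\Phi^3+\Phi|h-g|\big)\le C\delta^{k+2}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the indices $j\ge0$ for which $d_j:=2^{-j}>6\delta$, and let $U^j:=U_{r_0+d_j}$. Since $r_0$ is good, $\int_{U^j}v^2\le Cd_j^{-2}H(r_0+2d_j)\le Cd_j^{k-2}$. So we can fix $C_0$ such that
\[
\int_{U^j}v^2\le b_j:=C_0\min\{\kappa^2,d_j^{k-2}\},\qquad\int_{B_6}|f-Ax|^2\le b_0.
\]
As $b_j\le C_0\kappa\,d_j^{(k-2)/2}$, \eqref{eq:k} gives $d_j^{-a}b_j\le C\kappa d_j^2$ and $d_j^{-a}b_j^\gamma\le C\kappa^\gamma$.

Starting from $g_0:=Ax$, we construct $g_j$ with $\cM(g_j)=0$ in $U^j$ and $\int_{U^j}|f-g_j|^2\le b_j$. Given $g_j$, Lemma \ref{lem:improve} with $d=d_{j+1}$ yields $g_{j+1}$ with $\|g_{j+1}-g_j\|\le C\sqrt\kappa\,d_j$. Thus all the maps stay within $C\sqrt\kappa\le c_0$ of $Ax$. For small $\kappa$ the induction closes, since $b_j\le2^kb_{j+1}$ and
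\[
\int_{U^{j+1}}|f-g_{j+1}|^2=\int_{U^{j+1}}\big(\tfrac12v^2+2|h-g_{j+1}|^2\big)\le\tfrac12b_{j+1}+C\kappa^\gamma b_j\le b_{j+1}.
\]
Let $g$ be the last of these maps, for which $6\delta<d_j\le12\delta$. On $U_{r_0+6\delta}$ we have $\int|f-g|^2\le C\delta^{k-2}$ and, by \eqref{eq:improve} and \eqref{eq:k}, $\int|h-g|^2\le C\delta^{k+8}$. Finally \eqref{eq:super} with $d=\delta$ gives the supremum bound, as well as $\int_U\Phi^2\le C\delta^{k-4}$ and $\int_U\Phi^4\le C\delta^{k+8}$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Frequency: proof of Proposition \ref{prop:freq}}
Let $g$ and $U$ be as in Lemma \ref{lem:approx}, let $r\in[r_0,r_0+3\delta]$, and put $\lambda:=\kappa^{1/k}\ge\delta$. Integrals are taken over $U\times\R^n$ with respect to $\|V\|$. We write $\simeq$ for equality up to $O(\Phi^3)$ between integrands, and up to $O(\delta^{k+2})$ between integrals. By \eqref{eq:approx}, the first implies the second.

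\emph{Step 1: the reference surface.} Let $M$ be the graph of $g$, with connection $\nabla$, divergence $\Div$ and second fundamental form $\II$. Then $|\II|+|\nabla\II|\le C\lambda$. Let $\Pi$ be the nearest point projection onto $M$. For $z$ near $M$ put $p:=\Pi(z)$ and $\nu:=z-p$, and let $P$ be the orthogonal projection onto $T_pM$. Objects on $M$ are evaluated at $p$, and endomorphisms of $T_pM$ are extended by zero. The shape operator $S=S_\nu$ is defined by $\langle S_\nu\,\cdot,\cdot\rangle=\langle\II(\cdot,\cdot),\nu\rangle$, and
\[
D\Pi=(1-S)^{-1}P,\qquad|S|\le C\lambda|\nu|.
\]
On the graph of $f$ let $\theta^2:=\tr(TP^\perp)=\tr(PT^\perp)=\frac12|T-P|^2$. We have $|\nu|+\theta\le C\Phi$ and $|T\nu|\le C\theta|\nu|$. For an endomorphism $Q$ of $T_pM$,
\begin{equation}\label{eq:trace}
\tr(TQ)=\tr Q-\tr(T^\perp Q),\qquad|\tr(T^\perp Q)|\le\theta^2|Q|.
\end{equation}

Let $p_0:=\Pi(0)$ and $\rho(p):=|p-p_0|$. By \eqref{eq:approx}, $\rho=|z|+O(\delta^4)$ on the graph of $f$ over $\overline U$. Moreover $\rho\circ\Pi>r_0+4\delta$ on the vertical segments joining this graph to $M$ over $\partial U$. The set $\{\rho\le r\}\subset M$ is connected, as $\rho^2$ is a convex function of $x$. It therefore lies over $U$, where $M$ is minimal and $\tr S=0$.

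\emph{Step 2: first variations.} Let $\varphi$ be a function and $Z$ a tangent field on $M$, both supported in $\{\rho\le r\}$ and bounded in $C^1$ by $C$. We claim that
\begin{align}
\int\Big(\varphi\,(\theta^2-|S|^2)+\langle T\nu,\nabla\varphi\rangle\Big)&\simeq0,\label{eq:outer}\\
\int\Big(|\nu|^2\Div Z+2\langle T\nu,Z\rangle\Big)&\simeq0,\label{eq:parts}\\
\int\Big(\tfrac12\theta^2\Div Z-\tr(T^\perp\nabla Z)\Big)&\simeq O(\lambda)\int\Big(|Z|\theta^2+(|Z|+|\nabla Z|)|\nu|^2\Big).\label{eq:inner}
\end{align}
The fields used below vanish near the graph over $\partial U$, so they are admissible.

For \eqref{eq:outer}, test stationarity with $\varphi\nu$. Since $D\nu\simeq P^\perp-S-S^2$, \eqref{eq:trace} gives $\tr(T\,D\nu)\simeq\theta^2-|S|^2$. The remaining term is $\langle D\Pi\,T\nu,\nabla\varphi\rangle\simeq\langle T\nu,\nabla\varphi\rangle$.

For \eqref{eq:parts}, test with $|\nu|^2Z$. The ambient gradient of $|\nu|^2$ is $2\nu$, and $\tr(T\,D(Z\circ\Pi))=\Div Z+O(\Phi)$.

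For \eqref{eq:inner}, test with $X:=(1-S)Z$. Differentiating and using the Codazzi equation,
\[
DX\,\xi=Q\xi+\II(D\Pi\,\xi,X)-S_{P^\perp\xi}Z,\qquad Q:=\big((1-S)\nabla Z-(\nabla_ZS)_\nu\big)(1-S)^{-1}P.
\]
Minimality gives $\tr(\nabla_ZS)_\nu=0$. Hence $\tr Q=\Div Z+O(\lambda|Z||\nu|^2)$, while $Q=\nabla Z+O(\Phi)$. The maps $\xi\mapsto\II(P\xi,Z)$ and $\xi\mapsto S_{P^\perp\xi}Z$ are adjoint, so their traces against $T$ cancel. What is left is $\xi\mapsto\II(D\Pi\,\xi,X)-\II(P\xi,Z)$. It maps tangent vectors to normal vectors and has size $O(\lambda|Z||\nu|)$, so its trace against $T$ is $O(\lambda|Z||\nu|\theta)$. By \eqref{eq:trace},
\begin{equation}\label{eq:DX}
\tr(T\,DX)\simeq\Div Z-\tr(T^\perp\nabla Z)+O\big(\lambda|Z|(|\nu|^2+\theta^2)\big).
\end{equation}
On the other hand, $\int J\Div Z=2\int_M\Div Z\,d\Ha^m=0$ by \eqref{eq:degree}, where
\[
J=\frac{\langle\vec T,\vec M\rangle}{\det(1-S)}\simeq1-\tfrac12\theta^2+O(\lambda|\nu|^2).
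\]
Indeed, where $\Phi$ is small, $\langle\vec T,\vec M\rangle$ is positive and its square is $\det(1-PT^\perp P)=1-\theta^2+O(\theta^4)$. Elsewhere the error $O(\Phi^3)$ absorbs all terms. Subtracting $J\Div Z$ from \eqref{eq:DX} and integrating gives \eqref{eq:inner}.

\emph{Step 3: frequency identities.} On $M$ define
\[
\sigma:=|\nabla\rho|^{-2},\qquad Y:=\sigma\rho\nabla\rho=\sigma P(p-p_0),\qquad w:=(r^2-\rho^2)_+.
\]
We have $\sigma^{-1}=1-|P^\perp(p-p_0)|^2/\rho^2$. The map $P^\perp(p-p_0)$ has $C^2$ norm $O(\lambda)$ and vanishes at $p_0$ together with its derivative. Hence $|\nabla^i(\sigma-1)|\le C\lambda\rho^{2-i}$ for $i=0,1,2$, and
\[
\nabla Y=P+O(\lambda),\qquad\sigma\nabla w=-2Y,\qquad\langle Y,\nabla(w^j)\rangle=2jw^j-r\partial_r(w^j).
\]
Consider the functions of $r$
\[
\sH:=\int w^2|\nu|^2,\qquad\sD:=\int\sigma w^3\theta^2,\qquad\sB:=\int w^2\langle T\nu,Y\rangle,\qquad\sG:=\int w^2|T^\perp Y|^2.
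\]
Since $\langle T\nu,Y\rangle=-\langle\nu,T^\perp Y\rangle$, we have $\sB^2\le\sH\sG$. We denote by $\sR_i$ any function of the form $\int(c_1w^2+c_2w^3)|\nu|^2$, with coefficients $c_1(z),c_2(z)=O(\lambda)$ that do not depend on $r$. Such functions satisfy
\begin{equation}\label{eq:R}
|\sR_i|\le C\lambda\sH,\qquad|\sR_i'|\le C\lambda\sH'.
\end{equation}
Step 2 yields
\begin{align}
r\sH'&\simeq(m+4)\sH+2\sB+\sR_1,\label{eq:H'}\\
\sD&\simeq6\sB+\sR_2,\label{eq:DB}\\
r\sD'&\simeq(m+4)\sD+12\sG+O(\lambda)(\sD+\sH).\label{eq:D'}
\end{align}
Indeed, \eqref{eq:H'} is \eqref{eq:parts} with $Z=w^2Y$. For \eqref{eq:DB}, take $\varphi=\sigma w^3$ in \eqref{eq:outer}, so that $\nabla\varphi=-6w^2Y+w^3\nabla\sigma$, and treat the last term by \eqref{eq:parts} with $Z=w^3\nabla\sigma$. (This field is $C^1$ away from $p_0$ and is $O(\rho)$, so we may cut it off near $p_0$ with uniform $C^1$ bounds and pass to the limit.) Finally, \eqref{eq:D'} is \eqref{eq:inner} with $Z=\sigma w^3Y$, for which
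\[
\nabla Z=\sigma w^3(P+O(\lambda))-6w^2\,Y\otimes Y,\qquad\Div Z=(m+6+O(\lambda))\sigma w^3-\sigma r\partial_r(w^3).
\]

\emph{Step 4: conclusion.} For $z=(x,f_l(x))$ let $p':=(x,g(x))\in M$. Then $|\hat x-p'|=|h-g|$ and $P^\perp(z-p')=\nu+O(\Phi^2)$, so
\[
T^\perp(z-\hat x)=\nu+O(\Phi^2+|h-g|).
\]
By \eqref{eq:approx}, replacing $\mu$ by $|\nu|^2\|V\|$ in the integrals $H$ and $H'$ costs $O(\delta^{k+2})$. Replacing then $|z|$ by $\rho$ costs $O(\delta^4\delta^{k-2})$. Thus
\begin{equation}\label{eq:HH}
H\simeq\sH,\qquad H'\simeq\sH'.
\end{equation}
As $H(r)\ge\delta^k$, every error hidden in $\simeq$ is $O(\delta^2\sH)$. By \eqref{eq:R}--\eqref{eq:D'} and $\sB^2\le\sH\sG$,
\[
r\Big(\frac\sD\sH\Big)'\ge\frac{2\sB\,(6\sB-\sD)}{\sH^2}-C\lambda\Big(1+\frac\sD\sH\Big)\ge-C\lambda\Big(1+\frac\sD\sH\Big).
\]
Let $\tilde I:=m+4+(\sD+3\sR_1-\sR_2)/(3\sH)$, which is comparable to $1+\sD/\sH$. By \eqref{eq:H'} and \eqref{eq:DB}, $r\sH'/\sH=\tilde I+O(\delta^2)$. Hence $|(\sR_i/\sH)'|\le C\lambda\tilde I$ by \eqref{eq:R}, and so $\tilde I'\ge-C\lambda\tilde I$. Since $I=(1+O(\delta^2))\tilde I$ by \eqref{eq:HH}, and $\delta\le\lambda$, integration over $[r_0,r]$ gives $I(r)\ge(1-C\lambda\delta)I(r_0)$.\qed

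\subsection{The barrier: proof of Theorem \ref{thm:three}}
Put
\[
\eta:=\kappa^{1/(2k)},\qquad\psi(t):=\log H(e^t)\in[-\infty,\infty),\qquad N:=\psi(1)-\psi(0)>0,
\]
and recall that $H^{1/k}\le\eta^2$ on $[0,5]$. Let $t_0$ be a maximum point on $[-1,1]$ of
\[
\Gamma(t):=\frac{\psi(t)}N+e^{\psi(t)/k}-\chi(t),\qquad\chi(t):=(1+3\eta)t-\eta t^2.
\]
Since $\Gamma(0)$ is finite, so is $\psi(t_0)$. For $t\in[1-\eta,1]$ we have $\Gamma(t)-\Gamma(0)\le1+\eta^2-\chi(t)\le4\eta^2-\eta<0$, and hence $t_0<1-\eta$. If $t_0=-1$, then $\Gamma(-1)\ge\Gamma(0)$ gives $\psi(0)-\psi(-1)\le(1+4\eta)N$. This is the theorem, with $\beta=1/(2k)$.

Suppose instead that $t_0>-1$, and let $r_0:=e^{t_0}$ and $\delta:=H(r_0)^{1/k}\le\eta^2$. For $t\in[t_0,1]$, maximality gives
\begin{equation}\label{eq:touch}
\frac{\psi(t)-\psi(t_0)}N+e^{\psi(t)/k}-\delta\le\chi'(t_0)(t-t_0)-\eta(t-t_0)^2,
\end{equation}
where $1\le\chi'(t_0)\le2$. In particular $H(e^t)^{1/k}\le\delta+2(t-t_0)$. The same bound holds for $1\le t\le\log5$, because there $t-t_0\ge\eta$. As $t-t_0\le3(e^t-r_0)$, the radius $r_0$ is good.

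The condition $\Gamma'(t_0)=0$ reads $(\frac1N+\frac\delta k)I(r_0)=\chi'(t_0)$. By convexity of the exponential, the left side of \eqref{eq:touch} is at least $(\frac1N+\frac\delta k)(\psi(t)-\psi(t_0))$. Taking $t=t_0+\delta$, we obtain
\[
\psi(t_0+\delta)-\psi(t_0)\le I(r_0)\big(\delta-\tfrac12\eta\delta^2\big).
\]
But $\psi'(t)=I(e^t)$ and $e^{t_0+\delta}\le r_0+3\delta$. So Proposition \ref{prop:freq} bounds the same difference from below by $I(r_0)(\delta-C\eta^2\delta^2)$. For small $\eta$ this is a contradiction.\qed

\section{Blow-up and proof of Theorem \ref{thm:main}}\label{s:blowup}

We may assume that $\Omega$ is connected. The theorem reduces to the following statement.

\begin{proposition}[Unique continuation]\label{prop:UC}
Either $K=\Omega$ or $\dim K\le m-1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $K=\Omega$, then $f=2\pt h$ and the graph of $h$ is stationary. All regular points have multiplicity $2$, and $\dim\Sing(f)\le m-4$ by Appendix \ref{app:single}. Otherwise $\dim K\le m-1$, so no regular point has multiplicity $2$. Near each point of $\Omega\setminus K$, the graph of $f$ consists of two disjoint single-valued stationary graphs. Appendix \ref{app:single} then gives $\dim(\Sing(f)\setminus K)\le m-4$.
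\end{proof}

We now prove the proposition, assuming $K\ne\Omega$.

\subsection{The collapsed set has empty interior}
Suppose that the interior $O$ of $K$ is nonempty. Then $\partial O$ disconnects $\Omega$, so $\Ha^{m-1}(\Omega\cap\partial O)>0$. By stratification and Lemma \ref{lem:density}, there is $y\in\Omega\cap\partial O$ with $\Theta(\hat y)=2$.

Take $y_j\in O$ converging to $y$, and let $r_j:=\dist(\hat y_j,\spt\mu)>0$. Then $r_j\to0$ and $B_{2r_j/\Lambda}(y_j)\subset K$. Apply \eqref{eq:slab} in $B_{12r_j}(y_j)$ to the points $y_j$ and $y_j':=y_j+r_j\mathbf n/\Lambda$. With \eqref{eq:WE} and \eqref{eq:radial}, this gives
\[
\kappa(y_j,12r_j)^{m+2}\le CE(y_j,12r_j)\le C\big(W(y_j,12\Lambda r_j)+W(y'_j,12\Lambda r_j)\big).
\]
By monotonicity, the upper limit of the right side is at most $CW(y,r)$ for every small $r>0$. It is therefore zero. Theorem \ref{thm:three} then applies with $r=2r_j$ for large $j$, although $H(\hat y_j,2r_j)>0=H(\hat y_j,2r_j/e)$. This contradiction shows that $O=\emptyset$. Hence $H(\hat y,r)>0$ for all $y\in K$ and $r>0$, and $N(y,r)$ is defined and continuous.

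\subsection{The doubling ratio converges}
Fix $s>m-1$, and let $y$ satisfy the conclusion of Theorem \ref{thm:decay}. By Theorem \ref{thm:three}, $N(y,r/e)\le(1+C_yr^{\alpha\beta})N(y,r)$ for $r\le r_1(y)$. So, if $C_y'$ is large, the function $\tilde N(r):=\exp(C_y'r^{\alpha\beta})N(y,r)$ satisfies $\tilde N(r/e)\le\tilde N(r)$.

For each $r\le r_1$, the sequence $\tilde N(e^{-j}r)$ decreases to a finite limit. By Ces\`aro summation this limit equals $-\lim_jj^{-1}\log H(\hat y,e^{-j}r)$. It does not depend on $r$, since $H$ is monotone. By Dini's theorem the convergence is uniform for $r\in[r_1/e,r_1]$. Moreover $H(\hat y,r)\le Cr^{m+6}$, because $v\le Cr$ on $B_r(y)$. We conclude that
\begin{equation}\label{eq:limit}
N(y):=\lim_{r\downarrow0}N(y,r)\ \text{ exists in }[m+6,\infty)\qquad\text{for $\Ha^s$-a.e.\ }y\in K.
\end{equation}

\subsection{Final blow-up: proof of Proposition \ref{prop:UC}}
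Suppose that $\Ha^s(K)>0$. Apply Egorov's theorem to a Frostman measure on $K$. We get a compact set $K'\subset K$ with $\Ha^s(K')>0$, at whose points the conclusion of Theorem \ref{thm:decay} holds, and on which the limit \eqref{eq:limit} is uniform. In particular $N$ is continuous on $K'$.

By Appendix \ref{app:measure}, there are $y_0\in K'$ and $r_j\downarrow0$ such that the sets
\[
\Sigma_j:=\{(\hat y-\hat y_0)/r_j:y\in K'\}\cap\overline\bB_1
\]
converge in the Hausdorff distance to a set $\Sigma$ with $\Ha^s_\infty(\Sigma)>0$. Let $\mu_j$ be the image of $\mu$ under $z\mapsto(z-\hat y_0)/r_j$, multiplied by a constant so that the corresponding function $H_j$ satisfies $H_j(0,1)=1$. With $N_0:=N(y_0)$, we have $H_j(p,er)/H_j(p,r)\to e^{N_0}$ for each $r>0$, uniformly in $p\in\Sigma_j$.

Taking $p=0$ shows that the $\mu_j$ are locally bounded. A subsequence converges to a measure $\mu_\infty\ne0$ with
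\begin{equation}\label{eq:hom}
H_\infty(p,er)=e^{N_0}H_\infty(p,r)\qquad\text{for all }p\in\Sigma,\ r>0.
\end{equation}
In particular $\mu_\infty$ has polynomial growth. Both $\Sigma$ and $\spt\mu_\infty$ lie in the tangent $m$-plane $\pi$ at $\hat y_0$ given by Theorem \ref{thm:decay}.

For $p\in\pi$ and $t>0$ consider
\[
G(p,t):=t^{-m/2}\int e^{-|z-p|^2/t}\,d\mu_\infty(z)=t^{-m/2-3}\int_0^\infty H_\infty(p,r)\,e^{-r^2/t}\,r\,dr,
\]
where the equality follows from Fubini's theorem. By \eqref{eq:hom},
\[
G(p,e^2t)=e^{N_0-m-4}\,G(p,t)\qquad\text{for }p\in\Sigma.
\]
Both sides are real analytic in $p\in\pi$, and $\dim\Sigma>m-1$, so the identity holds on all of $\pi$. As $t\downarrow0$, the measures $G(\cdot,t)\,\Ha^m$ on $\pi$ converge to a positive multiple of $\mu_\infty$. Therefore $\mu_\infty=e^{N_0-m-4}\mu_\infty$, that is, $N_0=m+4$. This contradicts \eqref{eq:limit}. Hence $\Ha^s(K)=0$ for every $s>m-1$.\qed

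\appendix
\section{Classical results}\label{app}

\subsection{Monotonicity and stratification}
A stationary integral $m$-varifold satisfies
\begin{equation}\label{eq:mono}
\frac{\|V\|(\bB_R(p))}{R^m}-\frac{\|V\|(\bB_r(p))}{r^m}=\int_{\bB_R(p)\setminus\bB_r(p)}\frac{|T^\perp(z-p)|^2}{|z-p|^{m+2}}\,d\|V\|.
\end{equation}
Its density is upper semicontinuous, and its tangent cones exist and are stationary and integral \cite{All,Sim}. A tangent cone to a stationary cone $\bC$ at a point $p$ has density at most $\Theta_{\bC}(0)$, and its spine contains $p$ and the spine of $\bC$. The points at which every tangent cone has a spine of dimension at most $j$ form a set of dimension at most $j$ \cite{Alm,Wh}. Stationary integral $1$-varifolds in a sphere are geodesic nets, balanced at each vertex \cite{AA}.

\subsection{The degree of a projection}
The current $\bG_f$ has no boundary in $\Omega\times\R^n$ \cite{DS2}. Let $U\Subset\Omega$ be open, and let $M$ be the graph of a $C^3$ map $g$, with orientation $\vec M$. Suppose that the nearest point projection $\Pi$ onto $M$ is $C^2$ near the vertical segments joining $M$ to the graph of $f$ over $\overline U$. Let $\varphi\in C_c(M\cap(U\times\R^n))$ vanish near the $\Pi$-images of the segments over $\partial U$. Then
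\begin{equation}\label{eq:degree}
\int_{U\times\R^n}(\varphi\circ\Pi)\,J\,d\|V\|=2\int_M\varphi\,d\Ha^m,
\end{equation}
where $J$ is the signed Jacobian of $\Pi$ along $\vec T$. This is the homotopy formula for the maps $(x,x')\mapsto\Pi(x,g(x)+t(x'-g(x)))$, $t\in[0,1]$. At $t=0$ the map is the vertical projection, which covers $M$ twice.

\subsection{Gehring's lemma}
For $1\le t<2$ there is $\eps=\eps(m,t)>0$ with the following property \cite[Ch.~V, Proposition 1.1]{Gia}. Suppose that $0\le\phi\in L^2_{\rm loc}(\Omega)$ satisfies
\begin{equation}\label{eq:gehring}
\fint_{B_r(x)}\phi^2\le\eps\fint_{B_{2r}(x)}\phi^2+C_1\Big(\fint_{B_{2r}(x)}\phi^t\Big)^{2/t}\qquad\text{whenever }B_{2r}(x)\Subset\Omega.
\end{equation}
Then $\fint_{B_r(x)}\phi^q\le C_2(\fint_{B_{2r}(x)}\phi^2)^{q/2}$ on the same balls, with $q\in(2,3]$ and $C_2$ depending only on $m,t,C_1$.

\subsection{Single-valued graphs}\label{app:single}
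A single-valued Lipschitz map on an open subset of $\R^m$ with stationary graph is smooth, hence analytic, outside a relatively closed set of dimension at most $m-4$ \cite{Dim}. This is dimension reduction combined with Allard's theorem and the rigidity of $3$-dimensional graphical minimal cones \cite{Bar,FC}.

\subsection{Hausdorff measures}\label{app:measure}
A Borel set $E$ with $\Ha^s(E)>0$ carries a nonzero, finite, compactly supported measure that gives mass at most $r^s$ to balls of radius $r$ (Frostman's lemma). At $\Ha^s$-a.e.\ $p\in E$ we have $\limsup_{r\downarrow0}r^{-s}\Ha^s_\infty(E\cap\bB_r(p))>0$. The content $\Ha^s_\infty$ is upper semicontinuous under Hausdorff convergence of compact sets. See \cite{Mat,Sim}.

\end{document}
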